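\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Complete intersections of consecutive degrees]
{On complete families of smooth complete intersections of consecutive degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist asked whether the Hilbert scheme of smooth complete intersections of two hypersurfaces of distinct degrees contains complete curves, and showed that it does in two degenerate cases. We prove that the answer is negative in general: in characteristic $2$, the Hilbert scheme of smooth space curves of type $(d,d+1)$ is quasi-affine for every $d\geq 3$. In characteristic $0$ and large dimension, we prove that a complete family of type $(d,d+1)$ is isotrivial as soon as one of its members satisfies an explicit linear independence condition.
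\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Complete families of smooth complete intersections}

The base field $k$ is algebraically closed. A smooth hypersurface of degree $\geq 2$ in $\PP^N$ cannot move in a complete family, because the singular ones form an ample divisor. For two equations of different degrees, the discriminant is not ample, and this obstruction disappears.

We use the notation of \cite{Bir}. Let $S_l$ be the space of forms of degree $l$ in $X_0,\dots,X_N$. For $d_1<d_2$, let $\bar H_{d_1,d_2}$ be the projective bundle over $\PP(S_{d_1})$ whose points $[F,G]$ consist of a line $\langle F\rangle\subset S_{d_1}$ and a line $\langle G\rangle\subset S_{d_2}/FS_{d_2-d_1}$. The duals of these two tautological lines are denoted by $\OO(1,0)$ and $\OO(0,1)$. The points such that $\{F=G=0\}$ is smooth of codimension $2$ form an open subset $H_{d_1,d_2}$, with complement the discriminant $\Delta$. For $N\geq2$, this open subset is the Hilbert scheme of smooth complete intersections of type $(d_1,d_2)$.

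The article \cite{Bir} is motivated by two questions (Questions 0.1 and 0.2 there).

\begin{quest}[Benoist]\label{q1}
For $N\geq 3$ and $d_1\geq 2$, is there a non-isotrivial complete family of smooth complete intersections of type $(d_1,d_2)$?
\end{quest}

\begin{quest}[Benoist]\label{q2}
Is there a complete curve in $H_{d_1,d_2}$?
\end{quest}

In the first question, the ambient space may vary in a projective bundle. In the second, it is fixed. Benoist answers Question \ref{q2} positively when $d_1=1$ and when $N=1$, in every characteristic (\cite{Bir} Proposition 2.1 and Corollary 0.10). He also shows that the answer is positive whenever $\bar H_{d_1,d_2}$ is a Mori dream space and $\Delta$ spans an extremal ray of its effective cone, and he gives evidence for these two properties.

\subsection{Main theorems}

Our results go in the opposite direction. They concern consecutive degrees $(d_1,d_2)=(d,d+1)$. The main one answers Question \ref{q2} negatively for infinitely many types of space curves.

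\begin{thm}[Characteristic $2$]\label{thA}
Suppose that $k$ has characteristic $2$.
\begin{enumerate}
\item[(i)] If $N=3$ and $d\geq 3$, or if $N=2$ and $d\geq 2$, then $H_{d,d+1}$ is quasi-affine. In particular, it contains no complete curve.
\item[(ii)] If $N=3$ and $d\geq 3$, there is a dense open subset $U\subset H_{d,d+1}$ such that every complete family of smooth complete intersections having a member in $U$ is isotrivial.
\end{enumerate}
\end{thm}

To our knowledge, no case with $d_1<d_2$ was known in which Question \ref{q2} has a negative answer. The bound $d\geq 3$ in (ii) is sharp (Remark \ref{genus4}).

The proof is short. The $2\times2$ minors of the Jacobian matrix of $(F,G)$ change when a multiple of $F$ is added to $G$, although their restrictions to $\{F=G=0\}$ do not. In characteristic $2$, these restrictions extend to polynomials that do not change at all: the second derivatives of the product $FG$. Hence $\OO(1,1)$, which is not nef, has no base point on $H_{d,d+1}$. It remains to compare it with the class of $\Delta$.

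\vspace{1em}

In characteristic $0$, we find a different obstruction, which works in large dimension. For $[F,G]\in H_{d,d+1}$, consider the pairs $(D_1,D_2)$ of differential operators with constant coefficients, homogeneous of orders $1$ and $2$, such that
\begin{equation}\label{kappa}
D_2F=0\quad\textrm{and}\quad D_2G=D_1F.
\end{equation}
Let $\kappa(F,G)$ be the dimension of this vector space. It depends only on the projective equivalence class of $\{F=G=0\}$. It is zero if the second derivatives of $F$ are linearly independent, and it is zero for a general $[F,G]$ when $d\geq3$ (Lemma \ref{general}).

\begin{thm}[Large dimension]\label{thB}
Suppose that $k$ has characteristic $0$, that $d\geq3$ and that $N\geq 16\,d\log d$.
\begin{enumerate}
\item[(i)] A complete family of smooth complete intersections of type $(d,d+1)$ is isotrivial as soon as one of its members satisfies $\kappa=0$.
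\item[(ii)] No complete curve in $H_{d,d+1}$ passes through a point where $\kappa\leq N$.
\end{enumerate}
\end{thm}

Here we use the hypersurface $\{TF=G\}\subset\PP^{N+1}$, which has exactly one singular point. In a complete family, the height of this point has to be exponentially larger than that of the hypersurface. When $\kappa$ is small, linear algebra bounds the ratio of these heights by a polynomial in $N$.

\subsection{Other complete intersections}

We do not settle Question \ref{q1}: Theorems \ref{thA} (ii) and \ref{thB} leave room for families all of whose members are special. Neither do we settle Question \ref{q2} outside of characteristic $2$. Theorem \ref{thA} (i) does not lift to characteristic $0$ by specialization, since the reduction of a complete curve may have components inside $\Delta$.

The sections of $\OO(1,1)$ used in Theorem \ref{thA} exist for all $N\geq2$. The restriction to $N\leq 3$ comes only from the class of the discriminant. The case $d_2=d_1+2$ is discussed in Remark \ref{gap2}.

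\subsection{Related works}

Chang and Ran proved that complete families of smooth non-degenerate space curves have dimension at most $1$ \cite{CR}. The first non-trivial examples are due to Benoist \cite{Comp}; they consist of curves of genus $2$ and degree $5$. We rely on Benoist's computation of the class of $\Delta$ \cite{Deg}, and, except in Theorem \ref{thA} (i), on his results on the ample cone of $\bar H_{d_1,d_2}$ and on stability \cite{QP}.

The expression $\partial_i\partial_j(FG)$ is familiar in characteristic $2$ from the formula of St\"ohr and Voloch for the Cartier operator on a plane curve \cite{SV}. The product of the equations of a complete intersection also appears in Fedder's criterion \cite{Fedder}. The passage from $\{F=G=0\}$ to $\{TF=G\}$ is classical; Casalaina-Martin, Jensen and Laza use it to compare genus $4$ curves with cubic threefolds \cite{CJL}. Deducing inequalities for one-parameter families from invariants is the method of Cornalba and Harris \cite{CH}.

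\section{The degrees of a complete family}

From now on, $N\geq 2$ and $d\geq 2$. We set $e=d-1$, $\bar H=\bar H_{d,d+1}$ and $H=H_{d,d+1}$.

\subsection{The discriminant}

We say that a bihomogeneous polynomial $P$ on $S_d\oplus S_{d+1}$ is \emph{admissible} if $P(F,G+AF)=P(F,G)$ for all $A\in S_1$. The admissible polynomials of bidegree $(\alpha,\beta)$ are the sections of $\OO(\alpha,\beta)$ on $\bar H$ (see \cite{Bir} 0.3). An \emph{invariant} is an admissible polynomial that is fixed by $SL_{N+1}$.

\begin{prop}[\cite{Deg} Th\'eor\`eme 1.3 and Exemple 1.11]\label{disc}
The divisor $\Delta$ is the zero locus of an invariant of bidegree $(a,b)$, where
$$a=(d+1)\sum_{i=0}^{N-1}(i+1)e^id^{N-1-i},\qquad b=d\sum_{i=0}^{N-1}(N-i)e^id^{N-1-i}.$$
\end{prop}

The polynomial in question is the reduced equation of the locus of singular pairs $(F,G)$, or its square if $k$ has characteristic $2$ and $N$ is even. It is an invariant because the groups $S_1$ and $SL_{N+1}$ preserve this locus and have no non-trivial character.

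\begin{lem}\label{num}
\hspace{1em}
\begin{enumerate}
\item[(i)] If $N=2$, then $a-b=2d-2$. If $N=3$, then $a-b=2d^2-6d+3$.
\item[(ii)] One has $a<2b$.
\item[(iii)] One has $b\geq (N-e)d^{N+1}$ and $(d+1)b-(N-e)a=(d+1)N(N+1)e^N$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N=2$, we have $a=(d+1)(3d-2)$ and $b=d(3d-1)$. For $N=3$, we have $a=(d+1)(6d^2-8d+3)$ and $b=d(6d^2-4d+1)$. This gives (i).

The sequence $e^id^{N-1-i}$ is decreasing, so the first sum in Proposition \ref{disc} is at most the second one. Hence $a\leq \frac{d+1}{d}b$, which gives (ii).

Computing the two sums yields
$$a=(d+1)\big(d^{N+1}-(N+d)e^N\big),\qquad b=(N-e)d^{N+1}+de^{N+1}.$$
Since $de+(N-e)(N+d)=N(N+1)$, (iii) follows.
\end{proof}

\subsection{Families}

Let $B$ be a smooth connected projective curve. A \emph{family} over $B$ consists of a vector bundle $V$ of rank $N+1$ on $B$ and of a closed subscheme $\mathcal X\subset\Proj(\Sym V)$, smooth over $B$, whose fibers are complete intersections of type $(d,d+1)$. It is \emph{isotrivial} if its fibers are all projectively equivalent. A morphism $B\to H$ is a family with $V=\OO_B^{N+1}$.

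It is enough to prove our theorems for such families. Indeed, any two points of a connected complete variety are joined by a chain of complete curves, and every projective bundle over $B$ comes from a vector bundle by Tsen's theorem.

\begin{convention}
We always assume that $\deg V=0$. This is achieved by replacing $B$ by a finite cover and twisting $V$ by a line bundle.
\end{convention}

The fibers of a family all have the same Hilbert function. Hence their equations of degree $d$ form a line subbundle $L_1^{-1}\subset\Sym^dV$, and their equations of degree $d+1$ form a subbundle $I\subset \Sym^{d+1}V$. There is an exact sequence
\begin{equation}\label{ideal}
0\to V\otimes L_1^{-1}\to I\to L_2^{-1}\to 0,
\end{equation}
where $L_2$ is a line bundle. We set $l_i=\deg L_i$. For a morphism $B\to H$, the line bundles $L_1$ and $L_2$ are the pull-backs of $\OO(1,0)$ and $\OO(0,1)$.

\begin{lem}\label{inv}
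Let $P$ be an invariant of bidegree $(\alpha,\beta)$ that is non-zero at some fiber of the family. Then $\alpha l_1+\beta l_2\geq0$, with equality if and only if $P$ vanishes at no fiber.
\end{lem}

\begin{proof}
Locally on $B$, choose a basis of $V$, a generator $F$ of $L_1^{-1}$ and a section $G$ of $I$ that generates $L_2^{-1}$. The functions $P(F,G)$ glue to a non-zero section of $L_1^{\alpha}\otimes L_2^{\beta}\otimes(\det V)^{\gamma}$, where $(N+1)\gamma=\alpha d+\beta(d+1)$. This line bundle has degree $\alpha l_1+\beta l_2$.
\end{proof}

\begin{prop}\label{degrees}
Every family satisfies $al_1+bl_2=0$. Moreover, $l_1>0$ if the family comes from a non-constant morphism $B\to H$, or if $N\geq3$ and the family is not isotrivial.
\end{prop}

\begin{proof}
The equality follows from Proposition \ref{disc} and Lemma \ref{inv}.

By \cite{QP} Th\'eor\`eme 2.7, $\OO(\alpha,\beta)$ is ample if and only if $\alpha>2\beta>0$. In this case, $\alpha l_1+\beta l_2=(\alpha-\beta a/b)l_1$ has the sign of $l_1$, by Lemma \ref{num} (ii). This settles the case of a non-constant morphism $B\to H$.

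Suppose that $N\geq 3$. When $Nd_2>d_1(d_2-d_1+1)$, there is an ample line bundle on $\bar H_{d_1,d_2}$ for which all the points of $H_{d_1,d_2}$ are $SL_{N+1}$-stable (\cite{QP} Th\'eor\`eme 1.1 (ii) and its proof). This inequality holds for $(d_1,d_2)=(d,d+1)$. Two distinct stable orbits have distinct images in the quotient. Hence, if the family is not isotrivial, there is an invariant of ample bidegree $(\alpha,\beta)$ that vanishes at one fiber and not at another. Lemma \ref{inv} gives $\alpha l_1+\beta l_2>0$, so that $l_1>0$.
\end{proof}

\section{Characteristic $2$}

In this section, $k$ has characteristic $2$. We write $\partial_i=\partial/\partial X_i$. If $F$ and $G$ are two forms, we let $\Omega(F,G)$ be the Hessian matrix of their product:
$$\Omega_{ij}(F,G)=\partial_i\partial_j(FG).$$
It is symmetric, and its diagonal is zero because $\partial_i^2=0$. We may therefore view it as the $2$-form $\sum_{i<j}\Omega_{ij}\,dX_i\wedge dX_j$. This defines a bilinear $GL_{N+1}$-equivariant map
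$$\Omega:S_d\times S_{d+1}\to S_{2d-1}\otimes\textstyle\bigwedge^2S_1.$$

\begin{lem}\label{omega}
\hspace{1em}
\begin{enumerate}
\item[(i)] If $A\in S_1$, then $\Omega(F,G+AF)=\Omega(F,G)$.
\item[(ii)] One has $\Omega(F,G)\equiv dF\wedge dG$ modulo the ideal $\langle F,G\rangle$.
\item[(iii)] For every form $P$, one has $\Omega(PF,PG)=P^2\,\Omega(F,G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Derivations commute with multiplication by a square. This proves (iii). It also gives $\partial_i\partial_j(AF^2)=F^2\partial_i\partial_jA$, which is zero because $A$ is linear. This proves (i). Finally,
$$\partial_i\partial_j(FG)=(\partial_iF\,\partial_jG-\partial_jF\,\partial_iG)+F\,\partial_i\partial_jG+G\,\partial_i\partial_jF,$$
since $-1=1$ in $k$. This proves (ii).
\end{proof}

\begin{prop}\label{bpf}
The global sections of $\OO(1,1)$ on $\bar H$ have no common zero on $H$.
\end{prop}

\begin{proof}
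Fix $x\in k^{N+1}$ and two indices $i,j$. By Lemma \ref{omega} (i), the bilinear polynomial $(F,G)\mapsto\Omega_{ij}(F,G)(x)$ is admissible. It defines a section $\sigma_{x,i,j}$ of $\OO(1,1)$.

Let $[F,G]\in H$. As $N\geq2$, the forms $F$ and $G$ have a common zero $x\neq0$. By the Jacobian criterion, $dF\wedge dG$ does not vanish at $x$. By Lemma \ref{omega} (ii), one of the sections $\sigma_{x,i,j}$ does not vanish at $[F,G]$.
\end{proof}

When $V$ is not trivial, we need invariants instead of arbitrary sections. Let $U\subset H$ be the open set of points $[F,G]$ such that the vector $\Omega(F,G)$ is $SL_{N+1}$-semistable.

\begin{lem}\label{nonempty}
If $N=3$ and $d\geq3$, then $U$ is not empty.
\end{lem}

\begin{proof}
As $S_d\oplus S_{d+1}$ is irreducible, it suffices to find one pair $(F,G)$, smooth or not, such that $\Omega(F,G)$ is semistable. Let $p=(1,0,0,0)$. Choose $P\in S_{d-1}$ defining a smooth surface, with $P(p)\neq0$. Set $F=PX_1$ and $G=PX_2X_3$. By Lemma \ref{omega} (iii), $\Omega(F,G)=P^2\omega$, where
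$$\omega=X_1\,dX_2\wedge dX_3+X_2\,dX_1\wedge dX_3+X_3\,dX_1\wedge dX_2.$$
The form $\omega$ is the image of $p$ by the $SL_4$-equivariant injection
$$k^4\simeq\textstyle\bigwedge^3S_1\to S_1\otimes\bigwedge^2S_1$$
given by contraction with the Euler vector field.

Fix a one-parameter subgroup of $SL_4$. For a non-zero vector $u$ in a representation, let $\nu(u)$ be the largest weight occurring in $u$. The discriminant of $P$ is a non-constant invariant since $d-1\geq2$, and it does not vanish at $P$. Hence $\nu(P)\geq0$. Since $P(p)\neq0$, we also have $\nu(P)+(d-1)\nu(p)\geq0$. It follows that
$$\nu(P^2\omega)=2\nu(P)+\nu(p)\geq\Big(2-\frac1{d-1}\Big)\nu(P)\geq0.$$
By the Hilbert--Mumford criterion (\cite{GIT} Theorem 2.1), $P^2\omega$ is semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
In all the cases considered, $a>b$ by Lemma \ref{num} (i).

Choose $s$ such that $\OO(s,1)$ is ample on $\bar H$, and then $r\geq1$ such that $r(a-b)\geq s$. We have
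$$r(a,b)=(s,1)+(rb-1)\cdot(1,1)+\big(r(a-b)-s+1\big)\cdot(1,0).$$
On $H$, the line bundles $\OO(1,0)$ and $\OO(1,1)$ are globally generated, the second one by Proposition \ref{bpf}. Hence $\OO(ra,rb)|_H$ is ample. It is also trivial, by Proposition \ref{disc}. Thus $\OO_H$ is ample, which means that $H$ is quasi-affine (\cite{EGA} Proposition 5.1.2). This proves (i).

For (ii), we use the open set $U$ defined above, which is dense by Lemma \ref{nonempty}. Consider a family with a fiber $[F,G]\in U$. There is an $SL_4$-invariant homogeneous polynomial $R$ of degree $r>0$ such that $R(\Omega(F,G))\neq0$. By Lemma \ref{omega} (i), $R\circ\Omega$ is an invariant of bidegree $(r,r)$. Lemma \ref{inv} gives $l_1+l_2\geq0$. If the family were not isotrivial, Proposition \ref{degrees} would give $l_1+l_2=(1-a/b)l_1<0$.
\end{proof}

\begin{rem}
In the cases of Theorem \ref{thA} (i), the class of $\Delta$ lies strictly between the effective classes $\OO(1,0)$ and $\OO(1,1)$. Hence it does not span an extremal ray, and \cite{Bir} Question 0.4 also has a negative answer.
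\end{rem}

\begin{rem}\label{genus4}
If $N=3$ and $d=2$, then $(a,b)=(33,34)$, and Theorem \ref{thA} (ii) fails for a classical reason. The complete intersections are the canonical models of the non-hyperelliptic curves of genus $4$. In the Satake compactification of $M_4$, their complement has codimension $2$. General linear sections therefore give a non-isotrivial complete family through a general one.
\end{rem}

\begin{rem}\label{gap2}
Let $N=3$ and $(d_1,d_2)=(d,d+2)$. The polynomial $\partial_0\partial_1\partial_2\partial_3(FG)$ does not change when a multiple of $F$ is added to $G$, so its coefficients are sections of $\OO(1,1)$. By \cite{Deg} Exemple 1.11, the bidegree $(a,b)$ of the discriminant satisfies $a-b=4(d-1)^2>0$. Hence $\OO(1,1)$ has negative degree on any complete curve in $H_{d,d+2}$, and this polynomial vanishes along the curve. This does not exclude such curves, because the analogue of Lemma \ref{omega} (ii) is missing.
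\end{rem}

\section{Complete intersections of large dimension}

In this section, $k$ has characteristic $0$, $N\geq3$ and $d\geq 3$. We first check that the hypotheses of Theorem \ref{thB} are satisfied by a general complete intersection.

\begin{lem}\label{general}
For a general $[F,G]\in H$, one has $\kappa(F,G)=0$.
\end{lem}

\begin{proof}
It suffices to find one pair $(F,G)$, smooth or not, for which \eqref{kappa} has no non-zero solution. Let $\mathcal A$ be the set of linear forms $X_i$ and $X_i+X_j$, for $i<j$. The squares of the $A\in\mathcal A$ form a basis of $S_2$, and their $(d-1)$-th powers are linearly independent. Take $F=\sum_i X_i^d$ and $G=\sum_{A\in\mathcal A}A^{d+1}$.

Note that $D_2(A^l)=\binom l2D_2(A^2)A^{l-2}$. The equation $D_2F=0$ thus gives $D_2(X_i^2)=0$ for all $i$. As $D_1F$ is a combination of the $X_i^{d-1}$, the equation $D_2G=D_1F$ gives $D_2((X_i+X_j)^2)=0$ for $i<j$. Hence $D_2=0$. Then $D_1F=0$, and $D_1=0$.
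\end{proof}

\subsection{The associated hypersurface}

Fix a family with $l_1>0$. Set $n=N+2$, $W=I\otimes L_1$ and $M=L_1\otimes L_2^{-1}$. By \eqref{ideal}, there is an exact sequence
$$0\to V\to W\to M\to0.$$
The bundle $W$ has rank $n$. Both $W$ and $M$ have degree $m=l_1-l_2$, and $m>l_1>0$ by Proposition \ref{degrees}.

Choose local equations $F$ and $G$ as in the proof of Lemma \ref{inv}. Then $T=G\otimes F^{-1}$ is a local section of $W$ that generates $M$. Consider
$$f=TF-G\in\Sym^{d+1}W.$$
Replacing $G$ by $G+AF$ replaces $T$ by $T+A$, and leaves $f$ unchanged. Replacing $(F,G)$ by $(u_1F,u_2G)$, for units $u_1$ and $u_2$, replaces $f$ by $u_2f$. We obtain a morphism $f:L_2^{-1}\to\Sym^{d+1}W$, that is, a family of hypersurfaces in $\Proj(\Sym W)$. Its normalized height is
$$t=l_2+(d+1)\frac mn.$$

\begin{lem}\label{vertex}
In each geometric fiber, the only singular point of $\{f=0\}$ is the point defined by the quotient $W\to M$.
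\end{lem}

\begin{proof}
This point is $\{X_0=\dots=X_N=0\}$, and it has multiplicity $d$. At any singular point, one has $\partial f/\partial T=F=0$, hence $G=0$, and moreover $T\,dF=dG$. If some $X_i$ were non-zero there, we would get a singular point of $\{F=G=0\}\subset\PP^N$.
\end{proof}

\begin{lem}\label{small}
One has $t>0$. If $N\geq 2d$, then $nt\leq\frac83(N+1)\exp(-N/d)\,m$.
\end{lem}

\begin{proof}
By Proposition \ref{degrees} and Lemma \ref{num} (iii),
$$nt=(d+1)l_1+(N-e)l_2=\frac{(d+1)N(N+1)(d-1)^N}{b}\,l_1>0.$$
If $N\geq 2d$, then $b\geq Nd^{N+1}/2$. The bound follows from $l_1\leq m$, $(d+1)/d\leq4/3$ and $(1-1/d)^N\leq\exp(-N/d)$.
\end{proof}

\subsection{The slopes of $W$}

Write the Harder--Narasimhan slopes of $W$, repeated according to their multiplicities, as $\frac mn+w_i$, where $w_1\geq\dots\geq w_n$. Then $\sum_iw_i=0$. The next proposition shows that $W$ is close to being semistable. It adapts the usual Hilbert--Mumford argument for smooth hypersurfaces.

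\begin{prop}\label{slopes}
One has $(d-2)w_1\leq nt$.
\end{prop}

\begin{proof}
Choose a basis $Y_1,\dots,Y_n$ of the generic fiber of $W$ adapted to the Harder--Narasimhan filtration, and give $Y_i$ the weight $w_i$. In characteristic $0$, tensor products and symmetric powers of semistable bundles are semistable (\cite{HL} Chapter 3). Hence the Harder--Narasimhan filtration of $\Sym^{d+1}W$ is the filtration by the weights of the monomials. The image of $L_2^{-1}$ lies in the step whose slopes are $\geq-l_2$. This means that every monomial occurring in $f$ has weight $\geq-t$.

We claim that
\begin{equation}\label{ineq1}
dw_i+w_{n-i}\geq-t\qquad\textrm{for }1\leq i\leq n-1.
\end{equation}
Suppose that this fails for some $i$. Then, for $j\geq n-i$, no monomial of $f$ is the product of $Y_j$ and of $d$ variables among $Y_i,\dots,Y_n$. Hence $\partial f/\partial Y_j$ vanishes on the linear space $\{Y_1=\dots=Y_{i-1}=0\}\simeq\PP^{n-i}$. The $n-i-1$ other partial derivatives have a common zero locus of dimension $\geq1$ in this space. By Euler's relation, this locus consists of singular points of $\{f=0\}$, contradicting Lemma \ref{vertex}.

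We claim moreover that
\begin{equation}\label{ineq2}
dw_n+w_1\geq-t.
\end{equation}
If $w_n=w_{n-1}$, this is \eqref{ineq1} for $i=n-1$. Otherwise, the last Harder--Narasimhan quotient of $W$ is a line bundle, and it defines the point $\{Y_1=\dots=Y_{n-1}=0\}$. Its degree is $\frac mn+w_n<m$, so it is not the quotient $M$. By Lemma \ref{vertex}, some partial derivative of $f$ is non-zero at this point. Hence a monomial $Y_n^dY_j$ occurs in $f$, which implies \eqref{ineq2}.

Let $\Sigma$ be the sum of the positive $w_i$, so that the negative ones add up to $-\Sigma$. Add the inequalities \eqref{ineq1} and \eqref{ineq2} over all indices $i$ with $w_i<0$, using \eqref{ineq2} for $i=n$. The terms $w_{n-i}$ have distinct indices, so their sum is at most $\Sigma$. Also $w_1\leq\Sigma$ and $t>0$. We get $d\Sigma\leq2\Sigma+nt$. Hence $(d-2)w_1\leq(d-2)\Sigma\leq nt$.
\end{proof}

\subsection{Second derivatives}

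Applying differential operators of order $2$ to $f$ defines a morphism of vector bundles
$$c:\Sym^2W^\vee\to\Sym^{d-1}W\otimes L_2.$$
Let $K$ be its kernel. In a fiber, write an operator as $\lambda\partial_T^2+\partial_TD_1+D_2$, where $D_1$ and $D_2$ involve only the $X_i$. It sends $f$ to $T\,D_2F+D_1F-D_2G$. Hence $K$ contains the line subbundle $M^{-2}$ spanned by $\partial_T^2$, and the kernel of $c$ at a fiber $[F,G]$ has dimension $1+\kappa(F,G)$. By semicontinuity,
\begin{equation}\label{rank}
\rk K\leq1+\kappa(F,G)\quad\textrm{for every fiber }[F,G].
\end{equation}

The slope of $\Sym^2W^\vee$ is $-2m/n$. We will bound from both sides the number
$$\delta=-\deg K-\frac{2m}{n}\rk K.$$

\begin{lem}\label{upper}
One has $\delta\leq\frac12(N+1)(N+4)(2N+5)\,t$.
\end{lem}

\begin{proof}
Let $Q$ be the image of $c$. By additivity of rank and degree, $\delta=\deg Q+\frac{2m}n\rk Q$. The largest slope of $\Sym^{d-1}W\otimes L_2$ is
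$$(d-1)\Big(\frac mn+w_1\Big)+l_2=(d-1)w_1+t-\frac{2m}n.$$
Hence $\delta\leq((d-1)w_1+t)\rk Q$. By Proposition \ref{slopes}, and since $d-1\leq2(d-2)$, the first factor is at most $(2n+1)t=(2N+5)t$. The second one is at most $\binom{n+1}2-1=\frac12(N+1)(N+4)$.
\end{proof}

\begin{lem}\label{lower}
Suppose that some fiber satisfies $\kappa=0$, or that $V$ is trivial and some fiber satisfies $\kappa\leq N$. Then $\delta\geq2m/n$.
\end{lem}

\begin{proof}
In both cases, $\rk K\leq n-1$ by \eqref{rank}. It thus suffices to show that $\deg K\leq-2m$.

In the first case, $K$ has rank $1$ and contains the subbundle $M^{-2}$, so $K=M^{-2}$. In the second case, $(\Sym^2W^\vee)/M^{-2}$ is an extension of the trivial bundle $\Sym^2V^\vee$ by $M^{-1}\otimes V^\vee$. As $m>0$, all its subsheaves have degree $\leq0$. This applies to $K/M^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
If (i) or (ii) fails, there is a family satisfying the hypothesis of Lemma \ref{lower}, and such that $l_1>0$ by Proposition \ref{degrees}. Lemmas \ref{lower}, \ref{upper} and \ref{small} give
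$$2m\leq n\delta\leq\frac43(N+1)^2(N+4)(2N+5)\exp(-N/d)\,m.$$
As $N\geq48\log3>50$, we have $(N+1)^2(N+4)(2N+5)\leq3N^4$. Hence
$$1\leq2N^4\exp(-N/d).$$
The right-hand side is a decreasing function of the real variable $N$ for $N\geq4d$. Its value at $N=16\,d\log d$ is $2^{17}(\log d)^4d^{-12}$. Since $\log d\leq3d/8$ and $d\geq3$, this value is at most $2^5\cdot3^4\cdot d^{-8}\leq32/81$. This is a contradiction.
\end{proof}

\begin{rem}
The argument does not apply to all smooth complete intersections. For instance, if $F$ and $G$ are both diagonal, they are annihilated by all the $\partial_i\partial_j$ with $i\neq j$, so that $\kappa(F,G)\geq\binom{N+1}2$. We do not know whether a non-isotrivial complete family can consist of complete intersections with large $\kappa$.
\end{rem}

\end{document}
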